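\documentclass[12pt]{article}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\sinc}{sinc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}[1]{\mathrm{e}^{#1}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{Counterexamples to the correctness conjecture\\ for box spline interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The correctness conjecture for box splines asserts that interpolation on
$\Z^d$ by the integer translates of a centered box spline is uniquely
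solvable as soon as these translates are linearly independent. De Boor,
H\"ollig and Riemenschneider proved it for $d=2$ in 1985. We disprove it in
every dimension $d\ge3$, and we determine exactly for which directions and
which parities of their multiplicities it is true. From dimension five on,
there are counterexamples that no shift of the interpolation points can
repair, and the number of cosets of $\Z^d$ needed to determine a bounded
spline can grow linearly with $d$. In the positive direction, we obtain a
new family of correct problems in every dimension $d\ge3$.
\end{abstract}

\section{Introduction}

A basic question in multivariate spline theory is whether data on the
integer lattice can be interpolated by the translates of a given compactly
supported function $M\in C(\R^d)$. Interpolation on $x+\Z^d$ is called
\emph{correct} if all bounded data on this set are matched by
$\sum_{k\in\Z^d}c_kM(\cdot-k)$ for exactly one bounded sequence $(c_k)$. The
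case $x=0$ is known as \emph{cardinal interpolation}. Background can be
found in \cite{Sch,BHRbook}.

Here $M$ will be a centered box spline. Let $X\subset\Z^d$ be a finite
spanning set of nonzero, pairwise non-parallel \emph{directions}, and give
each $\xi\in X$ an integer \emph{multiplicity} $m_\xi\ge1$. The box spline
is defined through its Fourier transform,
\[
 \widehat M(\nu)=\prod_{\xi\in X}\sinc(\xi\cdot\nu)^{m_\xi},
 \qquad \sinc t=\frac{\sin\pi t}{\pi t}.
\]
We only consider continuous box splines; equivalently, $X\setminus\{\xi\}$
spans $\R^d$ whenever $m_\xi=1$. The integer translates of $M$ are linearly
independent if and only if $X$ is \emph{unimodular}, which means that every
basis contained in $X$ has determinant $\pm1$. This is due to Dahmen and
Micchelli~\cite{DM83} and Jia~\cite{Jia84}.

Linear independence is necessary for correctness. De Boor, H\"ollig and
Riemenschneider~\cite{BHR85,BHR85b} raised the question of the converse, and
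we refer to the affirmative answer as the \emph{correctness conjecture}:
cardinal interpolation is correct for every centered box spline with
unimodular directions. For $d=1$ this is a theorem of Schoenberg~\cite{Sch},
and the case $d=2$ was proved in~\cite{BHR85}. In any dimension, the
conjecture holds when all multiplicities are even, see, e.g.,~\cite{RS}. The
bivariate problem with shifted interpolation points was treated by Chui,
St\"ockler and Ward~\cite{CSW} for equal multiplicities and by Binev and
Jetter~\cite{BJ} in general. As far as we know, the conjecture has remained
undecided for every $d\ge3$.

We show that it is false for every $d\ge3$, and we identify the obstruction.
A \emph{circuit} is a minimal linearly dependent subset of $X$; we call it
\emph{long} if it has at least four elements. Prescribe a unimodular set $X$
and the parities of the multiplicities. By Theorem~\ref{thm:main}, the
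conjecture holds for all box splines with these data if and only if no
direction of odd multiplicity lies in a long circuit. The sufficiency of
this condition is proved in Section~\ref{sec:positive} by means of an
alternating series.

The counterexamples have a parallel in Gabor analysis. At certain
resonant parameters, the partition of unity formed by a B-spline makes its
Zak transform vanish identically in the space variable. Lemvig and
Nielsen~\cite{LN} discovered that part of this cancellation survives off
resonance, and that this part is enough to produce zeros at the finitely
many points that matter. In this way they disproved the frame set conjecture
for B-splines; see \cite{Gr,Lem,HL} for later developments. For box splines,
full resonance amounts to linear dependence, so unimodularity excludes it.
We show that it does not exclude a partial cancellation. In~\cite{LN} the
cancellation survives on an interval of the space variable. That is
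impossible here, because the translates are locally linearly independent.
Instead it survives on some of the Fourier modes of the Zak transform, and we
choose the parameters so that these modes dominate.

Section~\ref{sec:counter} contains the counterexamples. The simplest one has
the directions $e_1,e_2,e_3,e_1+e_2+e_3$ and the multiplicities $7,7,7,1$.
Unequal multiplicities are not the cause of the failure: for $d\ge9$, the
directions $e_1,\dots,e_d,e_1+\dots+e_d$ give a counterexample for every
common odd multiplicity $m\ge3$ (Theorem~\ref{thm:equal}). Nor is the
centering to blame, since Theorem~\ref{thm:shift} provides a box spline in
five variables with linearly independent translates for which \emph{no}
coset $x+\Z^d$ is correct. We close with a conjecture on equal
multiplicities in low dimensions.

\section{Correct interpolation from alternating series}
\label{sec:positive}

The Zak transform of $M$ is
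\[
 ZM(x,\nu)=\sum_{k\in\Z^d}M(x-k)\,\E{2\pi ik\cdot\nu},\qquad x,\nu\in\R^d.
\]
Interpolation on $x+\Z^d$ is a convolution equation with symbol
$ZM(x,\cdot)$. A zero of the symbol gives a bounded exponential sequence in
the kernel, and otherwise Wiener's lemma gives an inverse. Hence
\emph{interpolation on $x+\Z^d$ is correct if and only if $ZM(x,\cdot)$ has
no zeros}. Since $M$ is even and its translates sum to one, $ZM(0,\cdot)$ is
real and $ZM(0,0)=1$. Cardinal interpolation is therefore correct precisely
when $ZM(0,\cdot)>0$.

We shall use the following known results. Part~(i) is from
\cite{DM85,Jia85}, and part~(ii) is from \cite{Sch,BHR85}.

\begin{thm}\label{thm:known}
Let $X$ be unimodular.
\begin{enumerate}
\item[(i)] On every nonempty open set, the integer translates of $M$ that do
not vanish identically there are linearly independent.
\item[(ii)] If $d\le2$, then $ZM(0,\nu)>0$ for all $\nu$.
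\end{enumerate}
\end{thm}

Let $X$ be unimodular. Replacing a direction by its negative does not change
$M$, and a substitution from $GL_d(\Z)$ does not affect correctness. We may
thus take any basis in $X$ to be the standard basis. By Cramer's rule, all
directions then have entries in $\{0,\pm1\}$.

The continuous periodic function $x\mapsto\E{-2\pi i\nu\cdot x}ZM(x,\nu)$
has the Fourier coefficients $\widehat M(\nu+k)$. If $X$ contains a basis
whose multiplicities are all at least two, these coefficients are summable,
and
\begin{equation}\label{eq:poisson}
 ZM(x,\nu)=\sum_{k\in\Z^d}\widehat M(\nu+k)\,\E{2\pi i(\nu+k)\cdot x}.
\end{equation}
By linear independence, there is no $\nu$ for which all terms in
\eqref{eq:poisson} vanish.

The next lemma is a discrete relative of Wintner's theorem that a
convolution of symmetric unimodal functions is unimodal.

\begin{lem}\label{lem:mono}
Let $a,b$ be positive even integers, let $t\in\R$, and put
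\[
 A(y)=\sum_{u\in t+\Z}\sinc(u)^a\sinc(y-u)^b.
\]
Then $A(y+1)\le A(y)$ for $y\ge0$, and $A(y-1)\le A(y)$ for $y\le0$.
\end{lem}

\begin{proof}
Replacing $t$ by $-t$ interchanges the two claims, so fix $y\ge0$. On any
coset of $\Z$, an even power of $\sinc u$ is a nonincreasing function of
$\abs{u}$ that tends to zero. It is therefore a countable nonnegative
combination of indicator functions of sets $\{\abs{u}\le s\}$. Consequently,
it suffices to consider nonempty sets
\[
 I=\{u\in t+\Z:\abs{u}\le s\},\qquad J=\{v\in y-t+\Z:\abs{v}\le s'\},
\]
and to prove $N(y+1)\le N(y)$, where $N(z)$ is the number of pairs
$(u,v)\in I\times J$ with $u+v=z$.

The sets $I$ and $J$ are arithmetic progressions with step one. Their
midpoints $c_I$ and $c_J$ lie in $(-\frac12,\frac12)$, and they satisfy
$2c_I\in2t+\Z$ and $2c_J\in2(y-t)+\Z$. Put $c=c_I+c_J$. For $z\in y+\Z$, the
number $N(z)$ is a nonincreasing function of $\abs{z-c}$. Since $c-y<1$ and
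$c-y\in\frac12\Z$, we have $c-y\le\frac12$. Thus
$\abs{y-c}\le\abs{y+1-c}$, as required.
\end{proof}

\begin{thm}\label{thm:positive}
Let $X$ be unimodular, and suppose that no direction of odd multiplicity
lies in a long circuit. Then cardinal interpolation with $M$ is correct.
\end{thm}

\begin{proof}
Call two directions equivalent if they are equal or lie in a common circuit.
This is an equivalence relation, and $\R^d$ is the direct sum of the spans
of its classes \cite[Chapter~4]{Ox}. If a basis in $X$ is taken as the
standard basis, then $M$ becomes the tensor product of the box splines of
the classes, and $ZM$ factors accordingly. We may therefore assume that
there is only one class. By Theorem~\ref{thm:known}(ii), we may also assume
$d\ge3$. If all multiplicities are even, then at $x=0$ the terms of
\eqref{eq:poisson} are nonnegative and not all zero, and we are done. So let
$\xi$ have odd multiplicity $m$.

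We first determine $X$. Every other direction $\eta$ lies in a circuit with
$\xi$, and this circuit has exactly three elements. Extending $\xi,\eta$ to
a basis in $X$, we see that a third direction in their plane is
$\pm(\xi+\eta)$ or $\pm(\xi-\eta)$. Only one of these can occur, as otherwise
some basis would have determinant $\pm2$. Hence, after changing signs,
\[
 X=\{\xi\}\cup\{\eta_j,\ \xi-\eta_j:j=1,\dots,L\},
\]
where the planes spanned by $\xi$ and $\eta_j$ are distinct.

We claim that $\xi,\eta_1,\dots,\eta_L$ are linearly independent. If not,
choose a minimal subset of the $\eta_j$ that is dependent modulo $\xi$, say
$\eta_1,\dots,\eta_s$. Since the planes are distinct, $s\ge3$. Up to scaling
there is exactly one relation $\sum_{j\le s}\lambda_j\eta_j=\lambda\xi$, and
all $\lambda_j$ are nonzero. Replacing $\eta_1$ by $\xi-\eta_1$ if necessary,
we can arrange that $\lambda\ne0$. Then $\{\xi,\eta_1,\dots,\eta_s\}$ is a
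long circuit, contrary to the hypothesis. This proves the claim, and so
$L=d-1\ge2$.

For $i\ne j$, the set $\{\eta_i,\xi-\eta_i,\eta_j,\xi-\eta_j\}$ is a long
circuit. The multiplicities $a_j$ of $\eta_j$ and $b_j$ of $\xi-\eta_j$ are
therefore even. These directions span $\R^d$, so \eqref{eq:poisson} applies.
Take $\xi,\eta_1,\dots,\eta_L$ as the standard basis and write
$\nu=(\nu_0,\dots,\nu_L)$. Then $ZM(0,\nu)=\sum_{y\in\nu_0+\Z}T(y)$, where
\[
 T(y)=\sinc(y)^m\prod_{j=1}^L\ \sum_{u\in\nu_j+\Z}
 \sinc(u)^{a_j}\sinc(y-u)^{b_j}.
\]
Each $T(y)$ collects terms of \eqref{eq:poisson} that have the same sign.
Hence the $T(y)$ do not all vanish.

If $\nu_0\in\Z$, only $T(0)\ge0$ remains, and the sum is positive. Otherwise
we may assume $0<\nu_0<1$. Lemma~\ref{lem:mono} gives
\[
 \abs{T(y+1)}\le\Bigl(\frac{y}{y+1}\Bigr)^m\abs{T(y)}\qquad\text{for }y>0.
\]
For $y=\nu_0,\nu_0+2,\dots$ we have $T(y)\ge0$. Thus $T(y)+T(y+1)\ge0$, with
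equality only if both terms vanish. The same holds for $T(y)+T(y-1)$ when
$y=\nu_0-1,\nu_0-3,\dots$. These pairs exhaust the sum, and we conclude that
$ZM(0,\nu)>0$.
\end{proof}

\begin{rem}\label{rem:structure}
The proof also shows that an equivalence class spanning a space of dimension
at least three contains a long circuit. A unimodular set without long
circuits therefore yields, up to a change of lattice basis, only tensor
products of univariate and bivariate box splines.
\end{rem}

\section{The counterexamples}
\label{sec:counter}

\subsection{Preliminaries}

Suppose that the unimodular set $X$ contains the standard basis
$e_1,\dots,e_d$, with multiplicities $n_1,\dots,n_d\ge2$, and let $Y$ be the
set of the remaining directions. We put
\[
 P(\nu)=\prod_{\xi\in Y}\sinc(\xi\cdot\nu)^{m_\xi},
\]
so that $\abs{P}\le1$. For $\abs{t}\le\frac12$ and $l\in\Z$, let
$r(t,l)=\sinc(t+l)/\sinc t$. Explicitly,
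\begin{equation}\label{eq:r}
 r(t,0)=1,\qquad r(t,l)=(-1)^l\frac{t}{t+l}\quad\text{for }l\ne0.
\end{equation}
For $\nu$ in the cube $Q=[-\frac12,\frac12]^d$ we define
\begin{equation}\label{eq:F}
 w_k(\nu)=\prod_{i=1}^dr(\nu_i,k_i)^{n_i},\qquad
 F(x,\nu)=\sum_{k\in\Z^d}w_k(\nu)P(\nu+k)\,\E{2\pi ik\cdot x}.
\end{equation}
Since $\abs{r(t,l)}\le1/(2\abs{l}-1)$ for $l\ne0$, the series converges
absolutely and uniformly. By \eqref{eq:poisson},
\[
 ZM(x,\nu)=\E{2\pi i\nu\cdot x}F(x,\nu)\prod_{i=1}^d\sinc(\nu_i)^{n_i},
 \qquad\nu\in Q.
\]
The last product is positive. Hence $F$ and $ZM$ have the same zeros, and at
$x=0$ they have the same sign.

\subsection{Partial cancellation and zeros of the Zak transform}

On the Fourier side, the partition of unity of a B-spline says that $\sinc$
vanishes at the nonzero integers. A direction $\xi\in Y$ thus removes the
$k$th term from \eqref{eq:F} whenever $\xi\cdot(\nu+k)\in\Z\setminus\{0\}$.
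Unimodularity guarantees that some term always survives, but it says nothing
about the size of the survivors. That one mode dominates for splines of high
degree is familiar from the convergence theory in \cite{Sch,BHR85b}; we need
it in the following form.

\begin{lem}\label{lem:dominant}
Fix the multiplicities on $Y$ and a point $\nu$ in the interior of $Q$. Then
$F(0,\nu)\to P(\nu)$ as $\min_in_i\to\infty$.
\end{lem}

\begin{proof}
We have $\abs{r(\nu_i,l)}<1$ for $l\ne0$. Hence $w_k(\nu)\to0$ for each
$k\ne0$. The terms of \eqref{eq:F} are dominated by the summable sequence
$\prod_ir(\nu_i,k_i)^2$.
\end{proof}

A long circuit allows the partition of unity to remove the dominant term.

\begin{prop}\label{prop:zero}
Fix the multiplicities on $Y$. Suppose that some $\xi\in Y$ has odd
multiplicity and at least three nonzero entries. Then there is an $N$ such
that $ZM(0,\cdot)$ takes a negative value, and hence has a zero, whenever
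$n_1,\dots,n_d\ge N$.
\end{prop}

\begin{proof}
The maximum of $\xi\cdot\nu$ over $Q$ is at least $\frac32$, so the
hyperplane $\xi\cdot\nu=1$ meets the interior of $Q$. The other factors of
$P$ vanish on a locally finite union of hyperplanes, none of which is
parallel to this one. We can therefore pick an interior point of $Q$ with
$\xi\cdot\nu=1$ at which these factors are nonzero. Since $m_\xi$ is odd,
$P$ changes sign there. Now apply Lemma~\ref{lem:dominant} at a nearby point
where $P<0$.
\end{proof}

\subsection{Families of counterexamples}

We can now describe exactly how far the correctness conjecture is true.

\begin{thm}\label{thm:main}
Let $X\subset\Z^d$ be unimodular, and let $O\subset X$. The following are
equivalent:
\begin{enumerate}
\item[(i)] Cardinal interpolation is correct for every box spline with
direction set $X$ whose multiplicities are odd on $O$ and even on
$X\setminus O$.
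\item[(ii)] No element of $O$ lies in a long circuit of $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:positive} shows that (ii) implies (i). Conversely, suppose
that $\xi\in O$ lies in a long circuit $C$. Extend the independent set
$C\setminus\{\xi\}$ to a basis in $X$, and take it as the standard basis.
Then $\xi\in Y$, and $\xi$ has $\#C-1\ge3$ nonzero entries. Give each
direction in $Y$ the multiplicity $1$ or $2$, according to its prescribed
parity. If the $n_i$ are large and have the prescribed parities,
Proposition~\ref{prop:zero} shows that (i) fails.
\end{proof}

In view of Remark~\ref{rem:structure}, the only direction sets for which the
conjecture holds for all multiplicities are those already covered by
\cite{Sch,BHR85} and tensor products. The simplest sets outside this class
are
\[
 X_d=\{e_1,\dots,e_d,\ e_1+\dots+e_d\},\qquad d\ge3.
\]
They are unimodular, and they generalize the three-direction mesh $X_2$.

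\begin{prop}\label{prop:explicit}
Let $M$ have the directions $X_3$ with multiplicities $n_1,n_2,n_3,m$. If
$m$ is odd and $n_1,n_2,n_3\ge7m$, then cardinal interpolation with $M$ is
\emph{not} correct.
\end{prop}

\begin{proof}
Take $\nu=(\frac38,\frac38,\frac38)$. Then $P(\nu)=\sinc(\frac98)^m<0$, and
$\abs{P(\nu+k)}\le9^m\abs{P(\nu)}$ for all $k\in\Z^3$. By \eqref{eq:r} and
\eqref{eq:F},
\[
 \abs{\frac{F(0,\nu)}{P(\nu)}-1}\le\sum_{k\ne0}t_k^m,\qquad
 t_k=9\prod_{i=1}^3\abs{\frac3{3+8k_i}}^7.
\]
We have
\[
 \sum_{l\ne0}\abs{\frac3{3+8l}}^7
 \le\Bigl(\frac35\Bigr)^7+3^7\sum_{j\ge11}j^{-7}
 <0.028+\frac{3^7}{6\cdot10^6}<0.03.
\]
Hence $\sum_{k\ne0}t_k<9(1.03^3-1)<1$, and so $\sum_{k\ne0}t_k^m<1$. It
follows that $F(0,\nu)<0$.
\end{proof}

In higher dimensions the multiplicities can be taken to be equal.

\begin{thm}\label{thm:equal}
Let $M$ have the directions $X_d$, all with the same odd multiplicity
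$m\ge3$. If $d\ge9$, then cardinal interpolation with $M$ is \emph{not}
correct. For $d=6,7,8$ the same holds for all sufficiently large odd $m$.
\end{thm}

\begin{proof}
Let $d\ge6$, put $n=d+1$, and take $\nu=(\frac2n,\dots,\frac2n)$. Given
$(k_1,\dots,k_d)\in\Z^d$, set $k_0=-2-k_1-\dots-k_d$. Then
$-\sum_{i=1}^d(\nu_i+k_i)=\frac2n+k_0$. By \eqref{eq:poisson} and
\eqref{eq:r}, the number $ZM(0,\nu)$ is a positive multiple of
\[
 S=\frac1n\sum_{k_0+\dots+k_d=-2}\tau_k^m,\qquad
 \tau_k=d\prod_{i=0}^d\frac2{2+nk_i}.
\]
The $n$ vectors $k$ with a single nonzero entry have $\tau_k=-1$, so they
contribute $-1$ to $S$. Every other $k$ has at least two nonzero entries,
and therefore
\[
 \abs{\tau_k}\le\frac{4d}{(d-1)^2}<1.
\]
Since $\sum_k\abs{\tau_k}^3<\infty$, we get $S\to-1$ as $m\to\infty$ through
odd values. This proves the second assertion.

Now let $d\ge9$. It suffices to show that
$\frac1n\sum_{\tau_k>0}\tau_k^3<1$. If $k$ has exactly two nonzero entries,
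then they either have opposite signs, in which case $\tau_k<0$, or they both
equal $-1$. The latter vectors contribute
\begin{equation}\label{eq:two}
 \frac1n\binom n2\Bigl(\frac{4d}{(d-1)^2}\Bigr)^3=\frac{32d^4}{(d-1)^6}
 \le\frac{32\cdot9^4}{8^6}<0.801.
\end{equation}
For the remaining vectors, put $\delta=\sum_{l\ne0}\abs{2/(2+nl)}^3$. The
function $(l-t)^{-3}+(l+t)^{-3}$ increases with $t\in[0,1)$ for each $l\ge1$,
and $\frac2n\le0.2$. Bounding the terms with $l\ge3$ by an integral over
$[2.5,\infty)$, as convexity permits, we obtain
\[
 \frac{n^3\delta}8\le0.8^{-3}+1.2^{-3}+1.8^{-3}+2.2^{-3}
 +\frac{2.3^{-2}+2.7^{-2}}2<3.
\]
Thus $y=n\delta$ satisfies $y\le24/n^2\le0.24$. The vectors with at least
three nonzero entries contribute at most
\begin{equation}\label{eq:three}
 \frac{d^3}n\sum_{j\ge3}\binom nj\delta^j
 \le\frac{d^3}n\cdot\frac{y^3}{6(1-y/4)}
 \le\frac{2452\,d^3}{n^7}\le\frac{2452\cdot9^3}{10^7}<0.179.
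\end{equation}
The bounds \eqref{eq:two} and \eqref{eq:three} add up to less than one, so
$S<0$.
\end{proof}

\subsection{Counterexamples for all shifts}

So far we have relied on a sign change of the real function $ZM(0,\cdot)$.
For general $x$ the symbol is complex, and one might hope that a suitable
shift of the interpolation points always removes its zeros. We show that
this weaker form of the conjecture also fails. The construction makes two
modes dominant and lets two different directions cancel one of them each.

Index the coordinates of $\R^5$ by $0,\dots,4$ modulo $5$, and let
\[
 R_{10}=\{e_0,\dots,e_4\}\cup\{\xi_0,\dots,\xi_4\},\qquad
 \xi_i=e_{i-1}-e_i+e_{i+1}.
\]
This set is unimodular: it is the standard totally unimodular representation
of the matroid of the same name, see \cite[Section~19.4]{Schr} or~\cite{Ox}.

\begin{thm}\label{thm:shift}
Let $M$ have the directions $R_{10}$, where each $e_i$ has multiplicity at
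least $16$ and each $\xi_i$ has multiplicity one. Then $ZM(x,\cdot)$ has a
zero for every $x\in\R^5$. Hence interpolation on $x+\Z^5$ is \emph{not}
correct for any $x$.
\end{thm}

\begin{proof}
Fix $x$. The hypotheses are invariant under cyclic permutations of the
coordinates, so we may assume that
$\abs{\sin2\pi x_0}\ge\abs{\sin2\pi x_i}$ for all $i$. Then
\[
 \abs{\sin(2\pi k\cdot x)}\le\abs{\sin2\pi x_0}\sum_i\abs{k_i},
 \qquad k\in\Z^5.
\]
Put $\beta_k=-\sin(2\pi k\cdot x)/\sin(2\pi x_0)$, with $\beta_k=0$ if the
denominator vanishes, and put
$\alpha_k=\cos(2\pi k\cdot x)-\beta_k\cos(2\pi x_0)$. These real numbers
satisfy
\begin{equation}\label{eq:ab}
 \E{2\pi ik\cdot x}=\alpha_k+\beta_k\E{-2\pi ix_0},\qquad
 \abs{\alpha_k},\abs{\beta_k}\le\prod_{i=0}^4(1+\abs{k_i}).
\end{equation}

We look for a zero among the points
\[
 \nu=(\tfrac12,-p,p,-q,q),\qquad(p,q)\in[0.2,0.3]^2.
\]
Here $w_0(\nu)=w_{-e_0}(\nu)=1$. The numbers $\xi_0\cdot\nu,\dots,
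\xi_4\cdot\nu$ are
\[
 q-p-\tfrac12,\quad\tfrac12+2p,\quad-2p-q,\quad p+2q,\quad\tfrac12-2q,
\]
and passing to $\nu-e_0$ changes the sign of each $\frac12$ in this list.
Hence $P(\nu)=A(p,q)$ and $P(\nu-e_0)=A(q,p)$, where
$A(p,q)=\sinc(\frac12+2p)H(p,q)$ and
\[
 H(p,q)=\sinc(\tfrac12-2q)\sinc(\tfrac12+p-q)\sinc(2p+q)\sinc(p+2q).
\]
On our square, $H\ge\sinc(0.1)\sinc(0.6)\sinc(0.9)^2>0.98\cdot0.5\cdot0.1^2$.
Since $\sinc(0.9)>0.1$ and $\sinc(1.1)<-0.08$, we get
\begin{equation}\label{eq:sides}
 A(0.2,q)>3\cdot10^{-4},\qquad A(0.3,q)<-3\cdot10^{-4}
 \qquad\text{for }q\in[0.2,0.3].
\end{equation}

Let $\sum'$ denote summation over $k\in\Z^5\setminus\{0,-e_0\}$. By
\eqref{eq:F} and \eqref{eq:ab}, we have
$F(x,\nu)=G_1(p,q)+G_2(p,q)\,\E{-2\pi ix_0}$, where
\begin{align*}
 G_1(p,q)&=A(p,q)+{\sum}'\alpha_k\,w_k(\nu)P(\nu+k),\\
 G_2(p,q)&=A(q,p)+{\sum}'\beta_k\,w_k(\nu)P(\nu+k).
\end{align*}
To estimate the two sums, note that $\abs{r(\frac12,l)}=1/\abs{2l+1}$, and
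that $\abs{r(t,l)}\le3/(7\abs{l})$ for $\abs{t}\le0.3$ and $l\ne0$. Since
$(3/7)^{16}<1.3\cdot10^{-6}$, we have
\[
 \sum_{l\ne0,-1}\frac{1+\abs{l}}{\abs{2l+1}^{16}}<10^{-6},\qquad
 \sum_{l\ne0}(1+\abs{l})\Bigl(\frac3{7\abs{l}}\Bigr)^{16}<6\cdot10^{-6}.
\]
The indices $k=0$ and $k=-e_0$ contribute $1$ and $2$, respectively, to
$\sum_k\abs{w_k(\nu)}\prod_i(1+\abs{k_i})$. Therefore both sums $\sum'$
converge uniformly on the square, and their moduli are at most
\[
 (3+10^{-6})(1+6\cdot10^{-6})^4-3<10^{-4}.
\]

Thus $G_1$ and $G_2$ are real and continuous. By \eqref{eq:sides}, $G_1$ is
positive on the side $p=0.2$ and negative on the side $p=0.3$, while $G_2$
is positive on $q=0.2$ and negative on $q=0.3$. The Poincar\'e--Miranda
theorem~\cite{Ku} says that two continuous functions with these signs have a
common zero in the square. At this point $F(x,\nu)=0$.
\end{proof}

Even a fixed amount of oversampling does not save the conjecture. Let
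$\kappa(d)$ be the least $q$ with the following property: for every box
spline in $d$ variables with unimodular directions, there are $q$ cosets of
$\Z^d$ such that no spline with nonzero bounded coefficient sequence
vanishes on all of them. The correctness conjecture would give
$\kappa(d)=1$.

\begin{cor}\label{cor:cosets}
For every $d\ge1$ we have $\lfloor d/5\rfloor+1\le\kappa(d)\le d+1$.
\end{cor}

\begin{proof}
Sampling on the cosets $x_1+\Z^d,\dots,x_q+\Z^d$ is governed by the row
\[
 \Phi(\nu)=\bigl(ZM(x_1,\nu),\dots,ZM(x_q,\nu)\bigr),
\]
which plays the role of the row of the Zibulski--Zeevi matrix in~\cite{LN}.
If $\Phi(\nu)=0$, then the spline $ZM(\cdot,\nu)$ vanishes on all $q$
cosets. If $\Phi$ has no zeros, then Wiener's lemma, applied to
$\abs{\Phi}^2$, recovers every bounded coefficient sequence from the
samples.

For the lower bound, let $1\le q\le d/5$. Let $M$ be the tensor product of
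$q$ copies of a box spline from Theorem~\ref{thm:shift} and $d-5q$
univariate hat functions. Its directions are unimodular. Given
$x_1,\dots,x_q$, choose the $j$th block of five coordinates of $\nu$ so that
the $j$th factor of $ZM(x_j,\nu)$ vanishes. Then $\Phi(\nu)=0$.

For the upper bound, let $M$ have unimodular directions, and suppose that
$x_1,\dots,x_j$ have been chosen, $j\ge0$. The common zeros of
$ZM(x_1,\cdot),\dots,ZM(x_j,\cdot)$ form a real algebraic subset $V_j$ of
the $d$-torus. If $V_j$ is nonempty, pick a point $\nu$ in each of its
finitely many irreducible components. By Theorem~\ref{thm:known}(i), the
closed zero set of each $ZM(\cdot,\nu)$ has empty interior, so we can choose
$x_{j+1}$ outside all these sets. Then $V_{j+1}$ contains no component of
$V_j$, and hence it is empty or has smaller dimension. After at most $d+1$
steps no common zero is left.
\end{proof}

Two questions remain in low dimensions. We do not know whether
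$\kappa(3)=\kappa(4)=1$, that is, whether dimension five is the first in
which all shifts can fail. Nor have we proved that the restriction $d\ge6$
in Theorem~\ref{thm:equal} is necessary. Our argument stops there because
$4d>(d-1)^2$ for $3\le d\le5$, so that the negative terms of $S$ are no
longer the largest. This suggests the following statement, whose analogue
for $d=2$ is contained in Theorem~\ref{thm:known}(ii).

\begin{conj}
For $d=3,4,5$, cardinal interpolation is correct for every box spline with
the directions $X_d$ and equal multiplicities.
\end{conj}

\begin{thebibliography}{99}
\small

\bibitem{BJ} P.~Binev and K.~Jetter. Cardinal interpolation with shifted
three-directional box splines. \emph{Proc. Roy. Soc. Edinburgh Sect. A},
122:205--220, 1992.

\bibitem{BHR85} C.~de Boor, K.~H\"ollig, and S.~Riemenschneider. Bivariate
cardinal interpolation by splines on a three-direction mesh. \emph{Illinois
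J. Math.}, 29:533--566, 1985.

\bibitem{BHR85b} C.~de Boor, K.~H\"ollig, and S.~Riemenschneider.
Convergence of bivariate cardinal interpolation. \emph{Constr. Approx.},
1:183--193, 1985.

\bibitem{BHRbook} C.~de Boor, K.~H\"ollig, and S.~Riemenschneider.
\emph{Box Splines}. Springer, New York, 1993.

\bibitem{CSW} C.~K. Chui, J.~St\"ockler, and J.~D. Ward. Invertibility of
shifted box spline interpolation operators. \emph{SIAM J. Math. Anal.},
22:543--553, 1991.

\bibitem{DM83} W.~Dahmen and C.~A. Micchelli. Translates of multivariate
splines. \emph{Linear Algebra Appl.}, 52/53:217--234, 1983.

\bibitem{DM85} W.~Dahmen and C.~A. Micchelli. On the local linear
independence of translates of a box spline. \emph{Studia Math.},
82:243--263, 1985.

\bibitem{Gr} K.~Gr\"ochenig. Partitions of unity and new obstructions for
Gabor frames. arXiv:1507.08432, 2015.

\bibitem{HL} M.~Hasannasab and J.~Lemvig. The zero set of the Zak transform
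of B-splines with applications to Gabor frames. arXiv:2609.13116, 2026.

\bibitem{Jia84} R.-Q. Jia. Linear independence of translates of a box
spline. \emph{J. Approx. Theory}, 40:158--160, 1984.

\bibitem{Jia85} R.-Q. Jia. Local linear independence of the translates of a
box spline. \emph{Constr. Approx.}, 1:175--182, 1985.

\bibitem{Ku} W.~Kulpa. The Poincar\'e--Miranda theorem. \emph{Amer. Math.
Monthly}, 104:545--550, 1997.

\bibitem{Lem} J.~Lemvig. A new family of hyperbolic slits in the Gabor frame
set of B-spline generators. arXiv:2601.07642, 2026.

\bibitem{LN} J.~Lemvig and K.~H. Nielsen. Counterexamples to the B-spline
conjecture for Gabor frames. \emph{J. Fourier Anal. Appl.}, 22:1440--1451,
2016.

\bibitem{Ox} J.~Oxley. \emph{Matroid Theory}. Oxford University Press,
second edition, 2011.

\bibitem{RS} S.~Riemenschneider and K.~Scherer. Cardinal Hermite
interpolation with box splines. \emph{Constr. Approx.}, 3:223--238, 1987.

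\bibitem{Sch} I.~J. Schoenberg. \emph{Cardinal Spline Interpolation}. SIAM,
Philadelphia, 1973.

\bibitem{Schr} A.~Schrijver. \emph{Theory of Linear and Integer
Programming}. Wiley, Chichester, 1986.

\end{thebibliography}
\end{document}
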